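# WHICH THRESHOLDING ESTIMATORS CAN BE TUNED TO BE MINIMAX?

Claude

*Autonomous unpublished manuscript*

Ridge shrinkage of a normal mean, with a suitable data-driven penalty, is the James–Stein estimator, and it improves on least squares at every parameter value. Can the lasso be tuned to do the same? Can any of the other rules that set coefficients to zero? Zhou and Hwang (2005) found one family of thresholding rules that can. Their argument stops short of soft thresholding and requires an orthogonal design.

We prove that the lasso cannot. For every design of full rank, every quadratic loss and every way of choosing the penalty from the data, it either equals least squares or is worse at some parameter value. For a normal mean of dimension $d$ we locate the boundary exactly: a rule that shrinks an observation of size $r$ in proportion to $\psi(r)$ can be tuned to dominate if and only if $\int^\infty\psi^{1-d}<\infty$. We then construct, for every design of full rank and unknown variance, an explicit minimax estimator that selects variables. Its risk exceeds that of a square-root lasso by at most an explicit additive constant, and the two estimators coincide with high probability whenever the latter is accurate.

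**1. Introduction.** A statistician who lets the data remove variables from a model hopes to gain when those variables are irrelevant, and would like to lose nothing when they are not. In the normal linear model the second wish means that the estimator is minimax, so that its risk never exceeds that of least squares in the full model. The positive part of the estimator of James and Stein (1961) is minimax, but it keeps all of the variables or none. Which methods of variable selection can be given the same guarantee?

Zhou and Hwang (2005) gave a positive example. For $Z\sim N_d(\theta,I)$ they considered

$$\delta_i=(1-\lambda|Z_i|^{\beta-2})_+Z_i, \tag{1}$$

with $\lambda$ a multiple of $1/\sum|Z_j|^\beta$, and proved domination for $\beta\le2$ and $(\beta-1)(d-1)>1$. They left open the range $1/2<\beta\le1$, whose endpoint is soft thresholding. Maruyama (2014) used other choices of $\lambda$ and arrived at the same restriction on $\beta$ and $d$. Jiang (2026) studies the asymptotic risk of (1) when both parameters are estimated. The multiple shrinkage estimators of George (1986), and their proper Bayes versions in Bhagwat, Strawderman and George (2026), are minimax, but they average over targets and do not select.

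In the other direction, Kempthorne (1984) showed that no least squares fit after variable selection dominates the full fit. Leeb and Pötscher (2008) showed that consistent selection in a fixed dimension forces the scaled maximum risk to diverge. Hansen (2016) compared James–Stein shrinkage with the lasso of Tibshirani (1996). These results leave open whether some tuning rule makes the lasso dominate least squares. Nor is it enough to show that Stein's differential inequality fails, since that inequality is only a sufficient condition and a tuning rule may be discontinuous or randomized.

This paper treats all tuning rules at once. Section 2 gives a necessary and sufficient integral test in the canonical model. It shows that the condition of Zhou and Hwang cannot be relaxed by any choice of $\lambda$. Section 3 develops the tool behind the negative results, and Section 4 applies it to the lasso with an arbitrary design. Section 5 shows that a convex combination of two points of the lasso path does dominate least squares. Section 6 shows that this combination retains the selected model and the sparse rate of the lasso. The longer proofs are in the Appendix.

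**2. An integral test for the canonical model.** Let $Z\sim N_d(\theta,I)$, and let the risk of $\delta$ be $E_\theta\|\delta-\theta\|^2$. Thus $\delta$ is *minimax* if its risk is at most $d$ for all $\theta$. It *dominates* $Z$ if in addition its risk is smaller than $d$ somewhere, and *strictly dominates* $Z$ if it is smaller everywhere. We write

$$\delta=Z-G.$$

Here $G$ may be any measurable function of $Z$ and of an independent auxiliary variable whose law is free of $\theta$. Estimators that agree almost surely are identified.

Following Hodges and Lehmann (1951) and Stein (1956), we differentiate the bias, so that no smoothness of $G$ is needed.

LEMMA 1. *Suppose that $\delta\ne Z$ is minimax. Then $h(\theta)=E_\theta G$ is bounded and smooth, and its divergence $e=\nabla\cdot h$ is everywhere positive. Moreover,*

$$\|h(\theta)\|^2\le E_\theta\|G\|^2\le\min\{2e(\theta),4d\}. \tag{2}$$

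PROOF. The triangle inequality gives $E_\theta\|G\|^2\le4d$. As usual in an exponential family, we may differentiate under the expectation, and $e(\theta)=E_\theta\,G'(Z-\theta)$. Hence the risk equals $d-2e(\theta)+E_\theta\|G\|^2$, which gives (2). The distributions of the data are mutually absolutely continuous, so $E_\theta\|G\|^2>0$ for every $\theta$. □

By a *profile* we mean a continuously differentiable function $\psi:(0,\infty)\to(0,\infty)$ such that

$$0\le \frac{r\psi'(r)}{\psi(r)}\le1\quad\text{and}\quad \alpha=\lim_{r\to\infty}\frac{r\psi'(r)}{\psi(r)}\ \text{exists}.$$

A profile and a data-dependent $\lambda\ge0$ define the rule

$$\delta_i=\operatorname{sign}(Z_i)\,\bigl(|Z_i|-\lambda\psi(|Z_i|)\bigr)_+. \tag{3}$$

The profiles $1$, $1+r$ and $r$ give soft thresholding, an elastic net and ridge shrinkage. The profile $r^{\beta-1}$ gives (1) for $1\le\beta\le2$.

Our negative result covers a much larger class than (3). Let $\mathcal D(\psi)$ consist of the estimators for which each $\delta_i$ lies between $0$ and $Z_i$, and

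$$|G_j|\,\psi(|\delta_i|)\le|G_i|\,\psi(|Z_j|)\qquad\text{whenever }\delta_i\ne0\text{ and }|Z_i|<|Z_j|. \tag{4}$$

Roughly, (4) says that among the retained coordinates the amount of shrinkage grows no faster than $\psi$. Since $\psi$ is nondecreasing, every rule (3) belongs to $\mathcal D(\psi)$.

THEOREM 2. *For every profile $\psi$ and every $d\ge1$, the following statements are equivalent.*

(i) *$\mathcal D(\psi)$ contains a minimax estimator other than $Z$.*

(ii) *For some function $\lambda(Z)$, the rule* (3) *strictly dominates $Z$.*

(iii) $\displaystyle\int_1^\infty\psi(r)^{1-d}\,dr<\infty$.

Clearly (ii) implies (i). That (i) implies (iii) is proved in the Appendix. The remaining implication is constructive.

PROOF THAT (iii) IMPLIES (ii). Let $z$ have no zero coordinate, and put $\Psi_i(z)=\operatorname{sign}(z_i)\psi(|z_i|)$. Let $y_i(t)$ solve $\dot y_i=\psi(y_i)$ with $y_i(0)=|z_i|$. The solution exists for all $t\ge0$ because $\psi$ grows at most linearly. Define

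$$D(z)=\int_0^\infty\Bigl\{\sum_i\psi(y_i(t))^2\Bigr\}\prod_k\frac{\psi(|z_k|)}{\psi(y_k(t))}\,dt,\qquad \lambda(z)=\frac1{1+D(z)}. \tag{5}$$

The functions $y_i$ are time shifts of a single solution $y$. The derivative of $\log\psi(y(t))$ is $\psi'(y)\le\psi(y)/y$, which is bounded when $y$ is bounded away from zero. So, locally uniformly in $z$, the integrand in (5) is at most a constant times $\psi(y(t))^{2-d}$. The substitution $r=y(t)$ and (iii) show that $D$ is finite. The derivative of $\log\psi(y_i(t))$ with respect to $|z_i|$ is $\psi'(y_i(t))/\psi(|z_i|)$, which is bounded in the same way. By dominated convergence, $D$ is continuously differentiable off the coordinate hyperplanes.

Along the flow of $\Psi$, the function $D/\prod_k\psi(|z_k|)$ has derivative $-\|\Psi\|^2/\prod_k\psi(|z_k|)$. Equivalently, $D\,\nabla\cdot\Psi-\Psi'\nabla D=\|\Psi\|^2$. Hence $V=\lambda\Psi$ satisfies

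$$\nabla\cdot V=\lambda^2(\nabla\cdot\Psi+\|\Psi\|^2)\ge\|V\|^2.$$

The field $V$ grows at most linearly, and on the boundary of $\{\min_i|z_i|>\varepsilon\}$ it points into that region. Apply the divergence theorem there to $V$ times the normal density, and let $\varepsilon\to0$. This gives $E_\theta V'(Z-\theta)\ge E_\theta\|V\|^2$. So the risk of $Z-V$ is at most $d-E_\theta\|V\|^2<d$.

Theorem 4 of Zhou and Hwang (2005) states that replacing $(1-c_i(Z))Z_i$ by $(1-c_i(Z))_+Z_i$ does not increase the risk when $c_i$ is even in $Z_i$. It applies with $c_i=\lambda\psi(|Z_i|)/|Z_i|$ and yields (ii). □

For $\psi(r)=r$ one finds $D=\|z\|^2/(d-2)$, and (iii) is Stein's condition $d\ge3$. The same condition applies to the elastic net. For the family (1) we obtain a complete answer.

COROLLARY 3. *Let $\beta\le2$. Some data-dependent $\lambda\ge0$ makes* (1) *dominate $Z$ if and only if $(\beta-1)(d-1)>1$.*

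PROOF. For $\beta\ge1$ take $\psi(r)=r^{\beta-1}$. For $\beta<1$ the rule belongs to $\mathcal D(1)$, and (iii) fails for $\psi\equiv1$. □

This settles the case $1/2<\beta\le1$ in the negative. The untruncated estimator of Zhou and Hwang is not minimax there either, since otherwise its positive part would be. The corollary also shows that the rule with their recommended exponent $\beta=4/3$ cannot dominate $Z$ unless $d\ge5$.

The next corollary is again the case $\psi\equiv1$ of Theorem 2.

COROLLARY 4. *Let $\delta_i=\operatorname{sign}(Z_i)\eta(|Z_i|)$, where the function $\eta$ may be chosen from the data in any manner. Suppose that $0\le\eta(r)\le r$, and that $r-\eta(r)$ is nonincreasing on $[r_0,\infty)$ whenever $\eta(r_0)>0$. If $\delta$ is minimax, then $\delta=Z$.*

Corollary 4 covers hard and soft thresholding, the nonnegative garrote, the adaptive lasso, MCP and the SCAD rule of Fan and Li (2001), with all their parameters chosen from the data. Several of these rules were designed to leave large observations nearly unbiased. The corollary shows that a rule which never shrinks a large observation more than a smaller retained one cannot dominate $Z$.

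*A remark about wavelets.* Suppose that each resolution level of an orthogonal wavelet transform is treated separately. The maximum risks of the levels then add, and each is at least the dimension of its level. So the estimator is not minimax as soon as one level uses a nontrivial rule from Corollary 4. This applies to SureShrink [Donoho and Johnstone (1995)] and to every other levelwise choice of a soft or hard threshold.

**3. A necessary condition for minimaxity.** By Lemma 1, the flow of $h$ expands volume. We shall show that it must carry some point to infinity, along a path that cannot remain in a narrow region. The argument is related to the connection between admissibility and recurrence in Brown (1971), and it borrows the test functions of Fuglede (1957) from the theory of extremal length. We follow individual paths because a penalty constrains the direction of $h$, while leaving its length free.

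Put $w_0(x)=(1+\|x\|)^{-d-1}$. From now on $C$ and $c$ denote positive constants that may change from line to line.

LEMMA 5. *Let $h:R^d\to R^d$ be bounded and continuously differentiable, with $e=\nabla\cdot h>0$ everywhere. Let $w_1,w_2,\ldots$ be nonnegative integrable Borel functions. Then $\dot x=h(x)$ has a solution on $[0,\infty)$ such that $\|x(t)\|\to\infty$,*

$$\int_0^t(e+w_0)(x(u))\,du\le C\log(2+\|x(t)\|)\quad\text{for all }t, \tag{6}$$

*and*

$$\int_0^\infty\{w_n(x(t))\,e(x(t))\}^{1/2}dt<\infty\quad\text{for all }n. \tag{7}$$

PROOF. The flow $\Phi_t$ of $h$ is a group of diffeomorphisms with Jacobian $J_t(y)=\exp\int_0^te(\Phi_uy)\,du$. For $w\ge0$, the substitution $z=\Phi_ty$ gives

$$\int\!\!\int_0^\infty w(\Phi_ty)e(y)\,dt\,dy=\int w(z)\int_0^\infty e(\Phi_{-t}z)\exp\Bigl\{-\int_0^te(\Phi_{-u}z)du\Bigr\}dt\,dz\le\int w.$$

Take $w$ to be the indicator of the unit ball. Since $e>0$, almost every forward path spends a finite time in that ball. Let $A$ be the set of points of the ball whose forward paths spend time at most $n_0$ in it. For some $n_0$, the set $A$ has positive measure.

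After any visit to $A$, an orbit spends time at most $n_0$ in $A$. Hence every two-sided orbit spends time at most $n_0$ in $A$, and

$$\int_A\int_0^\infty w(\Phi_ty)J_t(y)\,dt\,dy=\int w(z)\int_0^\infty1_A(\Phi_{-t}z)\,dt\,dz\le n_0\int w.$$

We can therefore choose $y\in A$ such that $x(t)=\Phi_ty$ satisfies $\int_0^\infty w_n(x(t))J_t\,dt<\infty$ for all $n\ge0$. Since $\int_0^\infty e(x(t))J_t^{-1}dt\le1$, the Cauchy–Schwarz inequality gives (7).

The speed of the path is bounded, and $J_t\ge1$ is increasing. Thus

$$w_0(x(t))J_t\le C\int_t^{t+1}w_0(x(u))J_u\,du\to0.$$

It follows that $\|x(t)\|\to\infty$ and $\log J_t\le C\log(2+\|x(t)\|)$. Together with $\int_0^\infty w_0(x(t))dt<\infty$, this proves (6). □

For an estimator in $\mathcal D(\psi)$, we show in the Appendix that the path is confined to a region whose cross-section at distance $r$ has area of order $\psi(r)^{d-1}$. The integral in Theorem 2 is the electrical resistance of such a region, as in the recurrence criterion of Nash-Williams (1959). When it is infinite, (7) fails.

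**4. The lasso in linear regression.** Now let

$$Y\sim N_n(X\theta,\sigma^2I), \tag{8}$$

where $X$ is any $n\times d$ matrix of rank $d$. Let $\hat\theta$ be the least squares estimator. We consider *polyhedral* penalties

$$p(\theta)=\max_{v\in K}v'\theta,$$

where $K$ is a convex polytope symmetric about the origin, not necessarily of full dimension. The examples include the lasso, with or without unpenalized coefficients, the fused lasso, trend filtering and SLOPE.

THEOREM 6. *Fix $\sigma$, a polyhedral penalty $p$ and a positive definite matrix $Q$. Let $\lambda\ge0$ be any measurable, possibly randomized, function of $Y$, and let $\delta$ minimize*

$$\tfrac12\|Y-X\vartheta\|^2+\lambda p(\vartheta)$$

*over $\vartheta\in R^d$. If*

$$E_\theta(\delta-\theta)'Q(\delta-\theta)\le E_\theta(\hat\theta-\theta)'Q(\hat\theta-\theta)\qquad\text{for all }\theta,$$

*then $\delta=\hat\theta$ almost surely.*

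The proof is in the Appendix. The choices $Q=X'X$ and $Q=I$ give prediction error and coefficient error. The theorem applies to cross-validation, to $C_p$ and other information criteria, and to any rule that uses the true $\sigma$. It also covers the constrained and square-root forms of the lasso, each of which picks a data-dependent point of the same path.

Theorems 2 and 6 are qualitative. They give no lower bound on the excess risk, which can be made small by taking $\lambda$ small.

**5. A new estimator for linear regression.** We keep model (8), with $\sigma$ unknown and $m=n-d\ge2$. The risk is now $R(\delta)=E\|X(\delta-\theta)\|^2/\sigma^2$, so that $R(\hat\theta)=d$. Put $S=\|Y-X\hat\theta\|^2$ and $\hat\sigma^2=S/(m+2)$.

Fix a polyhedral penalty $p$, such as $p(\theta)=\lambda\|\theta\|_1$ with constant $\lambda$. Let $\tilde\theta$ minimize

$$\|X(\hat\theta-\vartheta)\|+p(\vartheta). \tag{9}$$

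For the $\ell_1$ penalty this is the square-root lasso of Belloni, Chernozhukov and Wang (2011), applied to the fitted values. To avoid ties, we assume that $v'(X'X)^{-1}v\ne1$ for each vertex $v$ of $K$. This excludes only finitely many values of $\lambda$.

Let $\nu$ be the dimension of the subdifferential $\partial p(\tilde\theta)$. For the lasso, $\nu$ is the number of zero coefficients of $\tilde\theta$. With $T=\|X(\hat\theta-\tilde\theta)\|$, we propose

$$\theta^*=\tilde\theta+\Bigl(1-\frac{a(\nu-2)_+\hat\sigma^2}{T^2}\Bigr)_+(\hat\theta-\tilde\theta), \tag{10}$$

and $\theta^*=\hat\theta$ if $T=0$. When $T^2\le a(\nu-2)_+\hat\sigma^2$, the estimator is exactly $\tilde\theta$, with all its zeros. Otherwise it moves part of the way back to least squares.

Shrinkage with a data-dependent dimension goes back to Bock (1982), whose target is the projection on a fixed polyhedron; see also Kuriki and Takemura (2000). For an orthogonal design, the truncated estimator of Stein (1981) combines $Z$ with a soft thresholding rule. We use Bock's idea of conditioning on a ray. It applies to (9) because the minimizer does not change when its residual is rescaled.

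Identify the column space of $X$ isometrically with $R^d$. Write $Z=X\hat\theta$, $\mu=X\theta$ and $x=X\tilde\theta$, and express $p$ and $K$ in these coordinates. Then $x$ minimizes $\|Z-x\|+p(x)$, and no vertex of $K$ has length one. Let $\Omega$ be the set of values $z$ for which there is a minimizer other than $z$.

LEMMA 7. *The minimizer $x$ is almost surely unique. On $\{Z\in\Omega\}$ write $Z=x+Tv$ with $\|v\|=1$. Then $\nu\ge1$, and the conditional density of $T$ given $(x,v)$ is proportional to*

$$t^{\nu-1}\exp\{-\|x+tv-\mu\|^2/(2\sigma^2)\},\qquad t>0. \tag{11}$$

PROOF. A point $x\ne z$ is a minimizer if and only if $v=(z-x)/\|z-x\|$ belongs to $\partial p(x)$, which is a face $F$ of $K$. By assumption, $\nu=\dim F\ge1$.

Fix such a face. Let $L$ be the orthogonal complement of its direction space, and let $v_F\in L$ be the point of its affine hull nearest to the origin. The set $N_F=\{x:\partial p(x)=F\}$ is relatively open in $L$. Each unit vector of $F$ is $v_F+u$, with $u\in L^\perp$ and $\|u\|^2=1-\|v_F\|^2$. If $\|v_F\|=1$, the corresponding points $z$ lie in the null set $L$. If $\|v_F\|<1$, the map

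$$(x,u,t)\mapsto z=(x+tv_F)+tu$$

is one-to-one. Polar coordinates in $L^\perp$ give $dz=c\,t^{\nu-1}dt\,dx\,du$, where $du$ is the uniform measure on the sphere. The unit vectors in the relative boundary of $F$ form a $du$-null set, which is empty if $\nu=1$. Thus, up to a null set, $\Omega$ is the union over these faces of

$$\Omega_F=\{x+tv:\ x\in N_F,\ v\in\operatorname{ri}F,\ \|v\|=1,\ t>0\}.$$

Let $z=x+tv\in\Omega_F$. Every $\bar x$ satisfies $\|z-\bar x\|+p(\bar x)\ge v'z$, with equality at $x$. Equality at $\bar x$ requires that $z-\bar x$ be a multiple of $v$ and that $v\in\partial p(\bar x)$. The latter gives $F\subset\partial p(\bar x)$, so $\bar x\in L$. As $v\notin L$, we conclude that $\bar x=x$. Hence the minimizer is unique and the sets $\Omega_F$ are disjoint. The formula for $dz$ now gives (11). □

THEOREM 8. *Let $1+2/m\le a\le2$. For every $X$ of rank $d$, every $\theta$ and every $\sigma$,*

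$$R(\theta^*)\le\min\Bigl\{d,\ R(\tilde\theta)+4\Bigl(1+\frac{ad}{m+2}\Bigr)P(\theta^*\ne\tilde\theta)\Bigr\}. \tag{12}$$

*If $\dim K\ge3$ and $\tilde\theta$ is not almost surely equal to $\hat\theta$, then $\theta^*$ strictly dominates least squares.*

PROOF. The estimators are scale equivariant, so let $\sigma=1$. Off $\Omega$ both estimators equal $\hat\theta$. Write $E_\Omega$ for expectation restricted to $\{Z\in\Omega\}$. Put $k=(\nu-2)_+$ and $B=\min(1,ak\hat\sigma^2/T^2)$, so that $X\theta^*=Z-BTv$.

If $q$ is Lipschitz and $q(0)=0$, integration by parts in (11) gives

$$E\{q(T)\,v'(Z-\mu)\mid x,v\}=E\{q'(T)+(\nu-1)q(T)/T\mid x,v\}.$$

Since $S$ is independent of $Z$, we may use this for fixed $S$ with $q=BT$, and also with $q=T$. The derivative of $BT$ in $T$ is $1$ where $B=1$, and is $-B$ where $B<1$. Therefore

$$R(\theta^*)=d+E_\Omega\{B^2T^2-2kB-4\cdot1_{\{B=1\}}\},\qquad R(\tilde\theta)=d+E_\Omega\{T^2-2\nu\}. \tag{13}$$

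The chi-square identity $E\,Sf(S)=E\{mf(S)+2Sf'(S)\}$ gives

$$(m+2)E(\hat\sigma^2B\mid Z)=E(mB+2B1_{\{B<1\}}\mid Z). \tag{14}$$

In particular, $E(\hat\sigma^2B\mid Z)\le E(B\mid Z)$. Since $B^2T^2\le ak\hat\sigma^2B$, it follows that

$$R(\theta^*)\le d-(2-a)E_\Omega(kB)-4P(Z\in\Omega,\ B=1)\le d.$$

Under the additional hypotheses, $K$ has a vertex outside the unit ball. Then $\Omega_K$ has positive measure and $k\ge1$ on it, so the last probability is positive.

For the second bound, note that the two integrands in (13) agree where $B=1$. Where $B<1$, we have $\nu\le k+2$ and $(1+B)T^2\ge2BT^2=2ak\hat\sigma^2$. Hence

$$R(\theta^*)-R(\tilde\theta)\le4P(Z\in\Omega,\ B<1)+2E_\Omega\{k(1-B)(1-a\hat\sigma^2)\}.$$

By (14), $ES=m$ and $am\ge m+2$,

$$E\{(1-B)(1-a\hat\sigma^2)\mid Z\}\le\frac{2a}{m+2}P(B<1\mid Z).$$

Finally, $k\le d$, and $\{Z\in\Omega,\ B<1\}$ is the event $\{\theta^*\ne\tilde\theta\}$. □

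*A remark about known variance.* If $\sigma$ is known, use $\sigma^2$ in place of $\hat\sigma^2$ and take $1\le a\le2$. The same proof, without (14), gives

$$R(\theta^*)\le\min\{d,\ R(\tilde\theta)+4\}\qquad\text{for all }X\text{ and }\theta.$$

**6. Asymptotic optimality.** The estimator (10) selects variables only when it equals $\tilde\theta$. The next theorem shows that this is typical whenever $\tilde\theta$ is much more accurate than least squares. It requires nothing further of the design.

THEOREM 9. *Fix $1<a\le2$. There are constants $\varepsilon>0$ and $C$, depending only on $a$, such that*

$$P\bigl(\theta^*\ne\tilde\theta\ \text{ and }\ \|X(\tilde\theta-\theta)\|^2\le\varepsilon d\sigma^2\bigr)\le C\exp\{-\varepsilon\min(d,m)\}.$$

To apply the theorem, let $\theta$ have support $A$ of size $s\ge1$. Let $\kappa>0$ be the usual compatibility constant, that is, the largest number such that

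$$\kappa\|\Delta_A\|_1\le\sqrt s\,\|X\Delta\|\qquad\text{whenever }\|\Delta_{A^c}\|_1\le3\|\Delta_A\|_1.$$

COROLLARY 10. *Suppose that the columns of $X$ have length at most one and $d\ge3$. Let $p=\lambda\|\cdot\|_1$ with $\lambda\ge4(\log d/d)^{1/2}$, and let $a$ be as in Theorem 8. Then*

$$R(\theta^*)\le\min\Bigl\{d,\ \frac{64\,d\lambda^2s}{\kappa^2}+36+\frac{8d}{m+2}\Bigr\}.$$

*If $a$ is fixed, $d,m\to\infty$ and $\lambda^2s/\kappa^2\to0$, then $P(\theta^*=\tilde\theta)\to1$.*

Take $\lambda$ of order $(\log d/d)^{1/2}$ and $d=O(m)$. The risk is then $O(s\log d/\kappa^2)$. For orthonormal designs and $s\le d^{1-c}$, this is the optimal order over $s$-sparse vectors [Donoho and Johnstone (1994)].

In the asymptotic setting of the corollary, $\theta^*$ also selects the true model consistently whenever $\tilde\theta$ does. For an orthonormal design, for example, $\tilde\theta$ is soft thresholding of $\hat\theta$ at $\lambda T$, and $T/(\sigma\sqrt d)\to1$ in probability. The support is then recovered with probability tending to one if the nonzero $|\theta_i|$ exceed $2\lambda\sigma\sqrt d$. So consistent selection and exact minimaxity are compatible when $d$ grows, in contrast with the fixed-dimensional result of Leeb and Pötscher (2008).

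## APPENDIX

PROOF OF THEOREM 2: (i) IMPLIES (iii). For $d\le2$, $Z$ is admissible [Stein (1956)]. By strict convexity of the loss it is the only minimax estimator, so (i) fails. Let $d\ge3$. Suppose that $\delta\in\mathcal D(\psi)$ is minimax, that $\delta\ne Z$, and that the integral in (iii) diverges.

*Two reductions.* The function $\psi$ is regularly varying with index $\alpha$, so divergence forces $\alpha\le1/(d-1)$. If $\alpha=0$, replace $\psi(r)$ by $r^{1/d}\psi(r)$. Condition (4) persists because $|\delta_i|\le|Z_j|$, and the integral still diverges. We may thus assume that $0<\alpha\le1/2$. Below we use only that $\psi$ is nondecreasing and that $r\psi'(r)/\psi(r)\to\alpha$. In particular, $\psi(r)/r$ is eventually decreasing.

Next, multiply the coordinates of $Z$ by independent random signs, apply $\delta$, and undo the signs. The new estimator is again minimax, belongs to $\mathcal D(\psi)$ and differs from $Z$. For it, $E(G_i\mid Z=z)$ is odd in $z_i$ and is nonnegative for $z_i>0$. Consequently $\theta_ih_i(\theta)\ge0$ for all $\theta$ and $i$.

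*The test functions.* Let $I(r)=1+\int_1^r\psi^{1-d}$, so that $I(r)\to\infty$. For $n\ge1$ put

$$U_n=\bigl\{x:\ \|x\|_\infty\ge1,\ \min(|x_i|,\|x\|_\infty-|x_i|)\le n\psi(\|x\|_\infty)\text{ for all }i\bigr\},$$

$$w_n(x)=1_{U_n}(x)\,\{I'(\|x\|_\infty)/I(\|x\|_\infty)\}^2.$$

The section of $U_n$ by $\{\|x\|_\infty=r\}$ has area at most $2d\{4n\psi(r)\}^{d-1}$. Hence $\int w_n\le C_n\int_1^\infty I'/I^2<\infty$.

Let $x(t)$ be the path given by Lemma 5. The functions $u_i=|x_i(t)|$ are nondecreasing, and $M=\max_iu_i$ increases to infinity. We shall show that

$$x(t)\in U_n\qquad\text{for some }n\text{ and all large }t. \tag{A.1}$$

This will finish the proof. Indeed, $\dot M\le\|h\|\le(2e)^{1/2}$, so (A.1) and (7) would give $\int^\infty(I'/I)(M)\dot M\,dt<\infty$, whereas $\log I(M)\to\infty$.

*Comparison of two coordinates.* Throughout the rest of the proof $t$ is large. Put $\rho=\log M$, $b=(e+w_0)(x(t))$ and $\eta=\alpha/2$. With $\theta=x(t)$, let $\mathcal E$ be the event $\{\|Z-\theta\|\le\rho,\ \|G\|<1\}$. By (2) and the normal tail bound,

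$$E_\theta\|G\|1_{\mathcal E^c}\le E_\theta\|G\|^2+\{4dP(\|Z-\theta\|>\rho)\}^{1/2}\le Cb. \tag{A.2}$$

Suppose that $M^{\eta/2}\le u_i<M-2\rho$, and let $u_j=M$. On $\mathcal E$, the variables $Z_i$ and $Z_j$ have the signs of $\theta_i$ and $\theta_j$, and

$$0<u_i-\rho-1\le|\delta_i|\le|Z_i|<|Z_j|\le M+\rho.$$

By (4), $|G_j|\psi(u_i-\rho-1)\le|G_i|\psi(M+\rho)$ on $\mathcal E$. Since $\psi(r)/r$ is eventually decreasing,

$$\frac{|G_i|}{\psi(u_i)}\ge\Bigl(1-\frac{3\rho}{u_i}\Bigr)\frac{|G_j|}{\psi(M)}\qquad\text{on }\mathcal E.$$

Take expectations and use (A.2). For almost every such $t$,

$$\frac{\dot u_i}{\psi(u_i)}\ge\Bigl(1-\frac{3\rho}{u_i}\Bigr)\frac{\dot M}{\psi(M)}-\frac{Cb}{\psi(u_i)}. \tag{A.3}$$

Let $H(r)=\int_1^r1/\psi$, which is regularly varying with index $1-\alpha>0$. Put $\Delta=H(M)-H(u_i)$ and $\gamma=\alpha\eta/4$. If $u_i\ge M^{\eta/2}$, then $\psi(u_i)\ge M^\gamma>2\rho$. If also $\Delta>1$, then $M-u_i\ge\psi(u_i)\Delta>2\rho$, and (A.3) gives

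$$\dot\Delta\le\frac{3\rho}{u_i}\frac{\dot M}{\psi(M)}+CbM^{-\gamma}.$$

By (6), the integral of $b$ over the times when $M\le2^k$ is $O(k)$. Summing over dyadic ranges of $M$ shows that $\int^\infty bM^{-\gamma}dt<\infty$. Now integrate the derivative of $\max(\Delta,1)$. If $t_1$ is large and $u_i\ge M^{\eta/2}$ throughout $[t_1,t_2]$, we obtain

$$\Delta(t_2)\le\Delta(t_1)+2+\int_{t_1}^{t_2}\frac{3\log M}{u_i}\,dH(M). \tag{A.4}$$

*Proof of* (A.1). Fix $i$. If $u_i<M^\eta$ for all large $t$, then eventually $u_i\le\psi(M)$, as required.

Otherwise there are arbitrarily large $t_1$ with $u_i(t_1)\ge M_1^\eta$, where $M_1=M(t_1)$. Choose $t_2$ so that $M_2=M(t_2)=M_1^2$. By monotonicity, $u_i\ge M^{\eta/2}$ on $[t_1,t_2]$. For large $t_1$, (A.4) gives

$$\Delta(t_2)\le H(M_1)+2+H(M_2)/4\le H(M_2)/2.$$

So $H(u_i(t_2))\ge H(M_2)/2\ge H(M_2^\eta)$, which means that $u_i(t_2)\ge M_2^\eta$. Repeating this step shows that $u_i\ge M^{\eta/2}$ for all $t\ge t_1$.

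Inequality (A.4) therefore holds for all $t_2>t_1$. It gives $\Delta=o(H(M))$, and regular variation then gives $u_i/M\to1$. With this information, the integral in (A.4) is at most

$$C\int_1^\infty\frac{\log r}{r\psi(r)}\,dr<\infty.$$

Thus $\Delta$ is bounded, and $M-u_i\le\psi(M)\Delta\le C\psi(M)$. This proves (A.1). □

For Theorem 6 we need one fact about polytopes. It fails for a Euclidean ball, whose penalty produces the James–Stein estimator.

LEMMA A.1. *The function $\Gamma(y)=p(y)-\|y\|^2$ is nonnegative on $K$, and its set $\mathcal C$ of zeros in $K$ is finite. For $y_*\in\mathcal C$ and $y\in K$,*

$$\tfrac12\|y_*\|^2-\tfrac12\|y\|^2\le\Gamma(y)+\tfrac12\|y-y_*\|^2. \tag{A.5}$$

*If $y$ is sufficiently close to $y_*$, then also*

$$\Gamma(y)\ge c\|y-y_*\|. \tag{A.6}$$

PROOF. Nonnegativity follows from $p(y)\ge y'y$, and (A.5) follows from $p(y)\ge y_*'y$.

Let $F=\{v\in K:v'y_*=p(y_*)\}$. This face contains $y_*$. Since $K$ is a polytope, $p(y_*+z)=p(y_*)+\max_{v\in F}v'z$ for small $z$. Hence

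$$\Gamma(y_*+z)=\Gamma_1(z)-\|z\|^2,\qquad\Gamma_1(z)=\max_{v\in F}(v-y_*)'z+(-y_*'z).$$

On the cone generated by $K-y_*$, both terms of $\Gamma_1$ are nonnegative. Let $z=t(v_0-y_*)\ne0$, with $t>0$ and $v_0\in K$. If the second term vanishes, then $v_0\in F$, and the first term is at least $\|z\|^2/t>0$. The cone is closed because $K$ is a polytope. Compactness and homogeneity now give $\Gamma_1(z)\ge c\|z\|$ on it, and (A.6) follows. Thus $\mathcal C$ is discrete and compact, and hence finite. □

PROOF OF THEOREM 6. After rescaling, we may take $\sigma=1$. Put $\Sigma=(X'X)^{-1}$. A linear change of parameter preserves the class of polyhedral penalties. Replacing $\theta$ by $(\Sigma Q\Sigma)^{-1/2}\theta$, we may therefore assume that $\Sigma Q\Sigma=I$. The least squares residual is independent of $\hat\theta\sim N(\theta,\Sigma)$, and its law is free of $\theta$, so we regard it as part of the randomization.

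The optimality conditions are

$$\delta=\hat\theta-\Sigma G,\qquad G\in\lambda K,\qquad G'\delta=\lambda p(\delta).$$

They remain true when $\lambda$ is lowered to the smallest $\bar\lambda\ge0$ with $G\in\bar\lambda K$, because $G'\delta\le\bar\lambda p(\delta)\le\lambda p(\delta)$. We make this replacement, after which $c\lambda\le\|G\|\le C\lambda$.

Suppose that $G$ is not almost surely zero. With $\xi=\hat\theta-\theta$, the loss of $\delta$ is $\|\Sigma^{-1}\xi-G\|^2$. Put $h(\theta)=E_\theta G$, so that $e=\nabla\cdot h=E_\theta G'\Sigma^{-1}\xi$. As in Lemma 1, $h$ is bounded and smooth, and $0<E_\theta\|G\|^2\le2e$.

The values of $h$ lie in $V=\operatorname{span}K$. So the restriction of $h$ to $V$ is a vector field on $V$, and its divergence is still $e$. From now on $\theta\in V$. We apply Lemma 5 in this space, whose dimension is $\ell\ge1$, with $w_0(x)=(1+\|x\|)^{-\ell-1}$.

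*The direction of $h$.* The function $\Lambda(\theta)=E_\theta\lambda$ is continuous, and

$$0<\Lambda\le Ce^{1/2},\qquad h/\Lambda\in K. \tag{A.7}$$

The optimality conditions and the Lipschitz continuity of $p$ give

$$0\le\lambda p(\theta)-G'\theta\le C\lambda\|\delta-\theta\|\le C\lambda(\|\xi\|+\lambda).$$

With $\rho=\log(2+\|\theta\|)$, we have $\lambda\|\xi\|\le\lambda\rho+\lambda^2+\|\xi\|^21_{\{\|\xi\|>\rho\}}$. Taking expectations,

$$0\le\Lambda p(\theta)-h'\theta\le C\{\Lambda\log(2+\|\theta\|)+e+w_0\}. \tag{A.8}$$

*The test function.* Let $\eta=1/(\ell+1)$. Let $U$ be the union of the balls in $V$ with center $\tau y$ and radius $\tau^\eta$, over $\tau\ge1$ and $y\in\mathcal C\setminus\{0\}$. Since $\mathcal C$ is finite, the volume of $U\cap\{\|x\|\le r\}$ is $O(r^{1+\eta(\ell-1)})$. The exponent is less than two, so

$$w_1(x)=w_0(x)+(1+\|x\|)^{-2}1_U(x)$$

is integrable. Let $x(t)$ be the path given by Lemma 5.

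*A change of time.* Choose $\tau_0\ge2$ with $x(0)\in\tau_0K$, and put $\tau=\tau_0+\int_0^t\Lambda(x(u))du$. By (A.7) and convexity, $x\in\tau K$. Since $\|x\|\to\infty$, also $\tau\to\infty$.

Use $\tau$ as the time variable, and define

$$v=dx/d\tau\in K,\qquad y=x/\tau\in K,\qquad g(\tau)=p(x)-v'x\ge0.$$

By (A.8) and (6), $\int_{\tau_0}^\tau g\le C\tau\log\tau$. Summing over dyadic intervals gives

$$\int_\tau^\infty g(u)u^{-2}du\le C\tau^{-1}\log\tau. \tag{A.9}$$

Direct differentiation gives

$$\frac d{d\tau}\frac{\|y\|^2}2=\frac{\Gamma(y)}\tau-\frac{g(\tau)}{\tau^2}. \tag{A.10}$$

Since $y$ is bounded, $W(\tau)=\int_\tau^\infty\Gamma(y(u))\,du/u$ is finite. Also $dy/d\log\tau=v-y$ is bounded, so $\Gamma(y)$ is Lipschitz in $\log\tau$ and must tend to zero. Because $y$ is continuous and $\mathcal C$ is finite, $y(\tau)$ converges to some $y_*\in\mathcal C$.

*The rate of convergence.* We use an argument of Łojasiewicz type. Integrate (A.10) from $\tau$ to infinity, and apply (A.5), (A.6) and (A.9). This gives

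$$W(\tau)\le\{1+o(1)\}\Gamma(y(\tau))+C\tau^{-1}\log\tau.$$

Fix $\zeta\in(1-\eta,1)$. Since $\Gamma(y)=-\tau W'$, for large $\tau$ we have

$$(\tau^\zeta W)'=\tau^{\zeta-1}\{\zeta W-\Gamma(y)\}\le C\tau^{\zeta-2}\log\tau.$$

The right side is integrable at infinity, so $W(\tau)=O(\tau^{-\zeta})$.

Let $\mathcal B=\{u:\|y(u)-y_*\|>u^{\eta-1}\}$. By (A.6),

$$\int_{\mathcal B\cap[\tau,2\tau]}\frac{du}u\le C\tau^{1-\eta}W(\tau)\to0.$$

Hence the integral of $du/u$ over the complement of $\mathcal B$ in $[\tau_0,\infty)$ is infinite. On that complement, $w_1(x(u))^{1/2}\ge c/u$. Indeed, if $y_*\ne0$, then $x(u)\in U$ and $\|x(u)\|\le Cu$. If $y_*=0$, then $\|x(u)\|\le u^\eta$, and so $w_0(x(u))\ge c/u$. By (A.7),

$$\infty=\int w_1^{1/2}d\tau=\int w_1^{1/2}\Lambda\,dt\le C\int(w_1e)^{1/2}dt.$$

This contradicts (7). Therefore $G=0$ almost surely. □

PROOF OF THEOREM 9. Take $\sigma=1$ and use the coordinates of Lemma 7. Put $\xi=Z-\mu$, $f=x-\mu$ and $r=Z-x=\xi-f$. Choose $\gamma\in(0,1/10]$ so that

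$$a(1-7\gamma)(1-\gamma)\ge1+4\gamma.$$

By increasing $C$, we may assume that $d\ge2/\gamma$. The substitution $t\mapsto(1-\gamma)t$ in (11) shows that, on $\{Z\in\Omega\}$,

$$E\bigl\{(1-\gamma)^\nu\exp(\gamma r'\xi-\gamma^2T^2/2)\mid x,v\bigr\}=1. \tag{A.11}$$

By chi-square tail bounds, the inequalities $|\|\xi\|^2-d|\le\gamma d$ and $\hat\sigma^2\ge1-\gamma$ hold outside an event of probability $C\exp\{-c\min(d,m)\}$. Suppose that they hold and that $\|f\|^2\le\gamma^2d$. Then

$$0<T^2\le(1+4\gamma)d,\qquad r'\xi=\|\xi\|^2-f'\xi\ge(1-3\gamma)d.$$

Since $\log(1-\gamma)\ge-\gamma-\gamma^2$, the further inequality $\nu\le(1-6\gamma)d$ would make the logarithm of the variable in (A.11) at least

$$-\gamma(1-6\gamma)d-\gamma^2d+\gamma(1-3\gamma)d-\gamma^2d=\gamma^2d.$$

By Markov's inequality, this has probability at most $\exp(-\gamma^2d)$. In the remaining case, $\nu-2\ge(1-7\gamma)d$. The choice of $\gamma$ then gives $a(\nu-2)\hat\sigma^2\ge T^2$, so that $\theta^*=\tilde\theta$. Take $\varepsilon=\min(c,\gamma^2)$. □

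PROOF OF COROLLARY 10. We bound the risk of $\tilde\theta$ by the argument of Belloni, Chernozhukov and Wang (2011). Keep the notation of the last proof. Put $\omega=\lambda\sqrt s/\kappa$ and $\Delta=\tilde\theta-\theta$, so that $f=X\Delta$. If $\omega>1/2$, the risk bound follows from $R(\theta^*)\le d$. Let $\omega\le1/2$.

By the definitions of $\tilde\theta$ and $\kappa$,

$$\|\xi-f\|-\|\xi\|\le\lambda(\|\Delta_A\|_1-\|\Delta_{A^c}\|_1)\le\omega\|f\|. \tag{A.12}$$

The second inequality is trivial unless $\|\Delta_{A^c}\|_1\le\|\Delta_A\|_1$, and in that case compatibility applies. It follows that $\|f\|\le4\|\xi\|$ always.

Let $\mathcal E$ be the event $\{\|X'\xi\|_\infty\le\lambda\|\xi\|/2\}$. It depends only on $\xi/\|\xi\|$, so it is independent of $\|\xi\|$. The spherical cap bound gives $P(\mathcal E^c)\le2d\exp(-d\lambda^2/8)\le2/d$.

On $\mathcal E$, the left side of (A.12) is at least $-\xi'f/\|\xi\|\ge-\lambda\|\Delta\|_1/2$. Hence $\|\Delta_{A^c}\|_1\le3\|\Delta_A\|_1$ and $\xi'f\le2\omega\|\xi\|\|f\|$. Squaring the inequality $\|\xi-f\|\le\|\xi\|+\omega\|f\|$ now gives $(1-\omega^2)\|f\|\le6\omega\|\xi\|$, so $\|f\|\le8\omega\|\xi\|$. Therefore

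$$R(\tilde\theta)\le64\omega^2d+32.$$

Theorem 8 gives the first assertion. If $\omega\to0$ and $d\to\infty$, then $\|f\|^2/d\to0$ in probability, and Theorem 9 gives the second. □
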